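\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cl}{\overline}

\title[Klein topological field theories and structure algebras]
{Klein topological field theories and structure algebras:
a short proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}

Alexeevski and Natanzon proved that Klein topological field theories, that is,
open-closed two-dimensional theories on possibly nonorientable surfaces, are
classified by structure algebras. Their proof compares all decompositions of a
surface into elementary pieces. We give a proof in which no such comparison is
needed.

Contracting the boundary contours to points turns every surface into a closed
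one, and every cut into an arc or a contour on it. This reduces the cut axiom to
one lemma on closed surfaces and three identities for a trace. The formulas for
correlators and the oriented version of the theorem come from the same argument.
\\{\it Key words:} topological field theory, Frobenius algebra, nonorientable
surface.
\\MSC: 57R56, 16W10, 81T45

\tableofcontents

\section{Introduction}

A topological field theory in the sense of Atiyah \cite{At} attaches tensors to
manifolds so that gluing of manifolds corresponds to contraction of tensors. For
closed oriented surfaces such theories are classified by commutative Frobenius
algebras \cite{Dij,Ab}. Allowing a boundary leads to open-closed theories
\cite{Laz,MS}. Dropping orientability as well leads to the {\it Klein
topological field theories} (KTFTs) of Alexeevski and Natanzon \cite{AN}.

The main theorem of \cite{AN} says that KTFTs correspond bijectively to {\it
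structure algebras}, and it expresses all correlators in terms of the algebra.
The difficult half is the construction of a theory from an algebra. In \cite{AN}
a surface is cut into basic pieces and their tensors are contracted. To see that
the result is well defined, one proves that any two complete cut systems are
joined by a chain of elementary moves. This takes a list of nine classes of
cuts, a separate study of many small surfaces, and several inductions. The later
accounts \cite{Br,LN} quote the theorem from \cite{AN}, and the extension to
several boundary conditions in \cite{GY} builds on it.

The other proofs known to us treat parts of the theory, by presenting a
cobordism category or an operad. For oriented surfaces, Moore and Segal
\cite{MS} use Morse theory, Lauda and Pfeiffer \cite{LP} reduce cobordisms to a
normal form, and Doubek and Markl \cite{DM} use modular operads. Braun \cite{Br}
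treats the unoriented open sector by M\"obius graphs. Turaev and Turner
\cite{TT} deduce the unoriented closed sector from the oriented classification.

In this paper we prove the whole theorem directly. Let $H=A\oplus B$ be a
structure algebra. We contract each boundary contour of a surface $\Omega$ to a
point, and replace the fields $y_1,\dots,y_k\in B$ on the contour by one field
$\tau(y_1\cdots y_k)\in A$, where $\tau:B\to A$ is a trace. The value of the
resulting closed surface $\cl\Omega$ is given by an explicit formula. The main
observation is that this contraction is compatible with cutting. A cut between
two boundary contours becomes an arc in $\cl\Omega$, and cutting merely merges
its ends. Every other cut becomes a contour in $\cl\Omega$. We use neither moves
between decompositions, nor Morse theory, nor any previously known
classification of field theories. The topological input is the classification of
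closed surfaces and elementary facts about discs, spheres and neighborhoods of
curves.

The ingredients have the following sources. The formula for correlators is that
of \cite{AN}, where it is derived last. The map $\tau$ is the boundary-bulk map
of \cite{Laz,MS}, and replacing a hole by a field is the idea of a boundary
state \cite{Car}. The normal form of \cite{LP} has the same shape. Operations on
cyclic boundary words appear, for oriented surfaces, in \cite{DM}. The closest
argument is that of \cite{TT}, where a closed theory is defined by inserting a
power of the crosscap element and gluing is checked afterwards. The identity
$UK=U^3$ below is used there for the same purpose. What we add is the reduction
of all cuts to closed surfaces (lemmas \ref{three}, \ref{segment} and
\ref{closed}) and the resulting short proof.

Section 2 recalls structure algebras and derives the identities for $\tau$.
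Section 3 describes the effect of a single cut on a surface. In section 4 we
recall the definition of a KTFT (subsection 4.1), construct the two
correspondences (subsections 4.2 and 4.3), and prove the main theorem
(subsection 4.4) and its oriented version (subsection 4.5).

\section{Structure algebras}

This section contains the algebraic part of the proof. Subsection 2.1 recalls
the definition from \cite{AN}. Subsection 2.2 gives the identities that will
express invariance under cuts.

\subsection{Definition of a structure algebra}

Vector spaces are complex and finite dimensional, and repeated indices are
summed. For a space $A$ with a nondegenerate symmetric form, $\{e_i\}$ and
$\{e^i\}$ denote dual bases. If $*$ is a linear involution preserving the form,
then
\begin{equation}\label{dual}
a=(a,e_i)e^i,\qquad e_i\otimes e^i=e^i\otimes e_i=e_i^*\otimes e^{i*},
\end{equation}
because the tensor $e_i\otimes e^i$ does not depend on the basis. For a second
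such space $B$ the dual bases are $\{f_j\}$ and $\{f^j\}$.

\begin{definition}
A {\it structure algebra} $\mathcal H$ consists of an associative algebra $H$, a
vector space decomposition $H=A\oplus B$, a symmetric bilinear form with
$(hh',h'')=(h,h'h'')$, an involutive antiautomorphism $*$, and an element
$U\in A$, subject to the following conditions for all $a\in A$ and $y,z\in B$.
\begin{itemize}
\item[(A1)] $A$ is a central subalgebra containing a unit $1_A$ of $H$.
\item[(A2)] $B$ is a two-sided ideal with its own unit $1_B$.
\item[(A3)] The form is nondegenerate on $A$ and on $B$.
\item[(A4)] $(f_jyf^j,z)=(y,e_i)(e^i,z)$.
\item[(A5)] The involution preserves $A$, $B$ and the form.
\item[(A6)] $U^2=e_ie^{i*}$.
\item[(A7)] $(U,y)=(f_jf^{j*},y)$.
\item[(A8)] $(aU)^*=aU$.
\end{itemize}
An {\it isomorphism} of structure algebras is an algebra isomorphism preserving
the two summands, the form, the involution and $U$.
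\end{definition}

Put $K=e_ie^i$ and $V(y)=f_jyf^j$. These are $K_A$ and $V_{K_B}(y)$ in
\cite{AN}.

\subsection{The trace with values in $A$}

Put $\ell(h)=(h,1_A)$, so that $(h,h')=\ell(hh')=\ell(h'h)$. The involution
fixes both units, and hence $\ell(h^*)=\ell(h)$. Define $\tau:B\to A$ by
$\tau(y)=(y,e_i)e^i$. Equivalently,
\begin{equation}\label{tau}
\ell(a\tau(y))=\ell(ay)\qquad\text{for all }a\in A.
\end{equation}

\begin{lemma}\label{basic}
For $a\in A$ and $y,z\in B$ we have
\begin{enumerate}
\item $K^*=K$, \ $U^*=U$, \ $Ua^*=Ua$, \ $UK=U^3$;
\item $\tau(ay)=a\tau(y)$, \ $\tau(yz)=\tau(zy)$, \ $\tau(y^*)=\tau(y)^*$;
\item $V(y)=\tau(y)1_B$, \ $f_jy^*f^{j*}=Uy$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first equality follows from \eqref{dual}. Axiom (A8) with $a=1_A$ gives
$U^*=U$, and then (A8) reads $Ua^*=Ua$. Hence $UK=Ue_ie^{i*}=U^3$ by (A6).

(2) Pair both sides with an element of $A$ and use \eqref{tau}. The equalities
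then hold because $A$ is central and $\ell$ is a $*$-invariant trace.

(3) Axiom (A4) says $(V(y),z)=(\tau(y),z)=(\tau(y)1_B,z)$, which gives the first
equality. In the same way (A7) gives $f_jf^{j*}=U1_B$. For $b\in B$ we have
$f_jb\otimes f^j=f_j\otimes bf^j$, since the two sides pair with
$u\otimes v\in B\otimes B$ to give $\ell(buv)$ and $\ell(uvb)$. Taking $b=y^*$,
we get
$$f_jy^*f^{j*}=f_j(y^*f^j)^*=f_jf^{j*}y=Uy.$$
\end{proof}

\begin{lemma}\label{three}
For $y,z\in B$ we have
\begin{enumerate}
\item $\tau(yf_jzf^j)=\tau(y)\tau(z)$;
\item $\tau(yf_j)\otimes\tau(f^jz)=\tau(yz)e_i\otimes e^i$;
\item $\tau(yf_jz^*f^{j*})=\tau(yz)U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By lemma \ref{basic}(3), the left sides of (1) and (3) are $\tau(y\tau(z))$ and
$\tau(yUz)$, and $\tau$ is $A$-linear. Pair (2) with $a\otimes a'\in A\otimes
A$. The left side gives $(ay,f_j)(f^j,za')=\ell(aa'yz)$. The right side gives
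$\ell(aa'\tau(yz))$, which is the same number.
\end{proof}

\section{Cuts of stratified surfaces}

This section contains the geometric part of the proof. After fixing the language
(subsection 3.1), we describe a cut along a contour (subsection 3.2) and a cut
along a segment (subsection 3.3).

\subsection{Stratified surfaces and fields}

A {\it stratified surface} is a nonempty compact surface $\Omega$ with a finite
set of {\it special points}, which may lie in the interior or on the boundary.
The surface need not be connected or orientable. An isomorphism is a
homeomorphism matching the special points. A {\it contour} is an embedded
circle. All curves are tame.

Denote by $\cl\Omega$ the closed stratified surface obtained by contracting each
boundary contour $\omega$ to a special point $\cl\omega$. Orientations of
$\Omega$ and of $\cl\Omega$ correspond to each other. A direction of $\omega$
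orients a collar of $\omega$, and so gives local orientations at all points of
$\omega$ and at $\cl\omega$. The {\it genus} $g$ of a connected surface $\Omega$
is defined by $\chi(\cl\Omega)=2-2g$.

We use two standard facts. The first is part of the classification of closed
surfaces \cite[Chapter 1]{Ma}.
\begin{itemize}
\item[(F1)] If a closed connected surface is orientable, then $g$ is a
nonnegative integer. Otherwise $2g$ is a positive integer. Unless the surface is
a sphere, it contains a nonseparating contour.
\item[(F2)] A bijection between finite subsets of two oriented spheres extends
to an orientation preserving homeomorphism. The same holds for discs, if the
bijection respects the interior, the boundary and the cyclic order on the
boundary.
\end{itemize}

Let $A$ and $B$ be vector spaces with linear involutions $*$. A {\it field} at a
special point is a pair $(o,h)$ up to the identification $(o,h)=(-o,h^*)$. Here
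$o$ is a local orientation, and $h$ lies in $A$ for an interior point and in $B$
for a boundary point. We say that the field {\it reads} $h$ in the orientation
$o$. A {\it labelled surface} is a stratified surface with a field at each
special point.

Reading the fields along a directed boundary arc, in the orientations given by
its direction, we obtain its {\it word} $Y=y_1\cdots y_k$, which may be empty.
The opposite direction gives $Y^*=y_k^*\cdots y_1^*$. The word of a directed
boundary contour is defined up to cyclic permutation.

\subsection{Simple cuts}

A {\it simple cut} $\gamma$ is either a contour in the interior of $\Omega$ or
an embedded segment meeting $\partial\Omega$ exactly at its ends. It must avoid
the special points. A thin neighborhood $N$ of $\gamma$ is a strip, an annulus
or a M\"obius band. We call $\gamma$ {\it one-sided} in the last case and {\it
two-sided} otherwise.

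Cutting along $\gamma$ creates one or two {\it banks}, respectively. Contracting
each bank to a new special point gives the stratified surface $\Omega/\gamma$.
For a two-sided cut we always choose an orientation of $N$. It gives local
orientations at both new points.

\begin{lemma}\label{contour}
Let $\gamma$ be a contour in a closed connected surface $S$, and let
$S'=S/\gamma$.
\begin{enumerate}
\item If $\gamma$ is one-sided, then $S$ is nonorientable, $S'$ is connected,
and $g(S)=g(S')+\frac12$.
\item If $\gamma$ is two-sided and $S'$ has two components $S_1,S_2$, then
$g(S)=g(S_1)+g(S_2)$, and $S$ is orientable exactly when both components are.
\item If $\gamma$ is two-sided and $S'$ is connected, then $g(S)=g(S')+1$, and
$S$ is orientable exactly when $S'$ has an orientation agreeing with that of $N$
at both new points.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting along a circle preserves $\chi$, and contracting a bank increases it by
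$1$. Every component of $S'$ contains a new point. An orientation of $S$ is the
same as a pair of orientations of $S\setminus\gamma$ and $N$ that agree on
$N\setminus\gamma$.
\end{proof}

\subsection{Cuts along segments}

Let $\gamma$ be a segment cut of a labelled surface $\Omega$, with ends $p$ and
$q$, and let $\cl\gamma$ be its image in $\cl\Omega$. Give the new points of
$\Omega/\gamma$ fields that read $u$ and $v$ in the orientation of $N$.

If $p$ and $q$ lie on different boundary contours, then $\cl\gamma$ is an arc.
Direct both contours by the orientation of $N$, and let $Y_1$ and $Y_2$ be their
words, starting from $p$ and from $q$.

If $p$ and $q$ lie on one boundary contour $\omega$, then $\cl\gamma$ is a
contour through $\cl\omega$. Direct $\omega$ by the orientation of $N$ at $q$.
Let $Y_1$ and $Y_2$ be the words of its arcs from $p$ to $q$ and from $q$ to
$p$. In forming $\cl\Omega/\cl\gamma$ we no longer regard $\cl\omega$ as
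special.

\begin{lemma}\label{segment}
Up to exchanging $u$ and $v$, the boundary contours met by $\gamma$ are replaced
in $\Omega/\gamma$ by
\begin{enumerate}
\item one contour with word $Y_1uY_2v$, if $\cl\gamma$ is an arc;
\item two contours with words $Y_1u$ and $vY_2$, if $\cl\gamma$ is a two-sided
contour;
\item one contour with word $Y_1uY_2^*v^*$, if $\cl\gamma$ is a one-sided
contour.
\end{enumerate}
In cases (1) and (2) the directions of the old and new contours all come from
one orientation of a neighborhood of $\cl\gamma$. In case (1) the surface
$\cl{\Omega/\gamma}$ is $\cl\Omega$ with $\cl\gamma$ contracted to a point. In
cases (2) and (3),
$$\cl{\Omega/\gamma}=\cl\Omega/\cl\gamma .$$
\end{lemma}

\begin{proof}
Let $M$ be the union of $N$ and thin collars of the boundary contours met by
$\gamma$. Its image in $\cl\Omega$ is a neighborhood of $\cl\gamma$. This image
is a disc, an annulus or a M\"obius band in the three cases.

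In cases (1) and (2), extend the orientation of $N$ to $M$, and use it to direct
the boundary both before and after the cut. A walk along the new boundary
follows the old boundary to an end of $\gamma$, runs along a bank to the other
end, and continues along the old boundary in its positive direction. This gives
the stated words.

In case (3), the orientation of $N$ agrees with the direction of $\omega$ at $q$
and disagrees with it at $p$. Walk along $\omega$ from $p$ to $q$, reading
$Y_1$, and return to $p$ along a bank, reading $u$. Because of the disagreement
at $p$, the walk continues against the direction of $\omega$ and reads $Y_2^*$.
It reaches $q$ moving against the orientation of $N$. So it reads $v^*$ on the
second bank, and then closes up.

Finally, let $\Omega_*$ be $\Omega$ cut along $\gamma$. Then
$\cl{\Omega/\gamma}$ is $\Omega_*$ with each boundary contour contracted. In
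case (1), contracting the new contour amounts to contracting, in $\Omega$, the
union of $\gamma$ and the two old contours. In cases (2) and (3), first contract
the two arcs of $\omega$ and the contours not met by $\gamma$. The result is
$\cl\Omega$ cut along $\cl\gamma$. Contracting the remaining boundary gives
$\cl\Omega/\cl\gamma$.
\end{proof}

\section{Two-dimensional topological field theory}

We now recall the axioms (subsection 4.1). We show that a theory yields a
structure algebra and is determined by it (subsection 4.2), and that every
structure algebra occurs (subsection 4.3). The main theorem and its oriented
version follow (subsections 4.4 and 4.5).

\subsection{Definition of Klein topological field theory}

Let $A$ and $B$ be vector spaces with linear involutions $*$. Suppose that a
multilinear form $\Phi$ is given for every stratified surface with a local
orientation at each special point. It has one argument in $A$ for each interior
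special point and one in $B$ for each boundary special point. These data form a
{\it Klein topological field theory} $\mathcal T$ if they satisfy the six axioms
below \cite[subsection 4.1]{AN}.

\begin{itemize}
\item[(T1)] $\Phi$ is invariant under isomorphisms respecting the local
orientations.
\item[(T2)] $\Phi$ is unchanged if one local orientation is reversed and $*$ is
applied to the corresponding argument.
\end{itemize}
Thus $\Phi$ is a function $\Phi(\Omega)$ of a labelled surface, up to
isomorphism. On an oriented surface we read all fields in the given orientation.
\begin{itemize}
\item[(T3)] The form $(a,a')$ given by an oriented sphere with two fields, and
the form $(y,y')$ given by an oriented disc with two boundary fields, are
nondegenerate.
\end{itemize}
These forms are symmetric by (F2) and $*$-invariant by (T2), so \eqref{dual}
applies. Define $1_A,U\in A$ and $1_B\in B$ by requiring that $(1_A,a)$, $(U,a)$
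and $(1_B,y)$ be the values of a sphere, a projective plane and a disc with the
single field $a$, $a$ and $y$, respectively. Each of these surfaces has an
automorphism reversing the local orientation at its special point. Hence the
three elements are well defined and fixed by $*$.
\begin{itemize}
\item[(T4)] Adding an interior special point with field $1_A$, or a boundary
special point with field $1_B$, does not change $\Phi$.
\item[(T5)] $\Phi(\Omega)=\Phi(\Omega/\gamma)$ for every simple cut $\gamma$. If
$\gamma$ is one-sided, the new field is $U$. Otherwise the new fields, read in
the orientation of $N$, are $e_i\otimes e^i$ for a contour and $f_j\otimes f^j$
for a segment.
\item[(T6)] $\Phi(\Omega_1\sqcup\Omega_2)=\Phi(\Omega_1)\Phi(\Omega_2)$.
\end{itemize}
By \eqref{dual}, the new fields in (T5) depend neither on the orientation of $N$
nor on the order of the new points. An {\it isomorphism} of theories is a pair
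of linear isomorphisms $A\to A'$, $B\to B'$ commuting with $*$ and preserving
$\Phi$.

\begin{remark}
In \cite{AN} the new points are oriented by a direction of $\gamma$, and the
inserted tensors are $e_i\otimes e^{i*}$ and $f_j\otimes f^{j*}$. An orientation
of $N$ induces opposite directions on the two banks, so that convention differs
from ours at exactly one new point. By (T2) the two rules coincide. Also,
\cite{AN} states (T5) for systems of disjoint simple cuts. This is equivalent,
since the cuts can be made one at a time.
\end{remark}

Let $\Omega$ be a connected labelled surface of genus $g$. Put $\varepsilon=1$
if it is orientable and $\varepsilon=0$ otherwise. Choose local orientations at
the interior special points and directions of the boundary contours. If
$\varepsilon=1$, they must all come from one orientation of $\Omega$. If the
interior fields read $x_1,\dots,x_m$ and the boundary words are $Y_1,\dots,Y_s$,
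then $\Phi(\Omega)$ is called a {\it correlator} and is written
$$\langle x_1,\dots,x_m,(Y_1),\dots,(Y_s)\rangle_{g,\varepsilon}.$$
Theorem \ref{main} will show, in particular, that it depends only on the data in
this notation. The collection of all correlators is denoted by
$\mathcal C(\mathcal T)$.

\subsection{From Klein topological field theory to structure algebra}

Fix a KTFT $\mathcal T$. In this subsection each of $h,h',h_1,\dots$ lies in $A$
or in $B$, and definitions are extended to $H=A\oplus B$ by linearity.

For $n\ge1$ define a number $[h_1,\dots,h_n]$ as follows. If all $h_k$ lie in
$A$, it is the value of an oriented sphere with these fields. Otherwise it is
the value of an oriented disc, with the arguments from $A$ in the interior and
those from $B$ on the boundary in the given cyclic order. By (F2) this {\it
bracket} is well defined and cyclically invariant, and an argument from $A$ may
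be moved to any position. Reversing the orientation gives
\begin{equation}\label{reverse}
[h_1,\dots,h_n]=[h_n^*,\dots,h_1^*].
\end{equation}
Define a form and a multiplication on $H$ by
\begin{equation}\label{product}
(h,h')=[h,h'],\qquad
hh'=\begin{cases}[h,h',e_i]\,e^i&\text{if }h,h'\in A,\\
[h,h',f_j]\,f^j&\text{otherwise.}\end{cases}
\end{equation}
Denote these data, together with $*$ and $U$, by $\mathcal H(\mathcal T)$.

\begin{lemma}\label{fusion}
Two adjacent arguments of a bracket may be replaced by their product.
\end{lemma}

\begin{proof}
Cut off the two points by a contour if both are interior, and by a segment
otherwise. In the second case (T5) and (T6) give
$$[h_1,h_2,h_3,\dots,h_n]=[h_1,h_2,f_j]\,[f^j,h_3,\dots,h_n]
=[h_1h_2,h_3,\dots,h_n].$$
The first case is the same with $e_i,e^i$ in place of $f_j,f^j$.
\end{proof}

\begin{theorem}\label{algebra}
$\mathcal H(\mathcal T)$ is a structure algebra.
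\end{theorem}

\begin{proof}
By construction the form is symmetric, $AA\subset A$ and $HB+BH\subset B$. Axiom
(A3) is (T3). So two elements of the same summand are equal if they have the
same scalar products with that summand.

Lemma \ref{fusion} gives $(h_1h_2,h_3)=[h_1,h_2,h_3]=(h_1,h_2h_3)$ and
$$((h_1h_2)h_3,h_4)=[h_1,h_2,h_3,h_4]=(h_1(h_2h_3),h_4).$$
Hence the form is invariant and the product is associative. The subalgebra $A$
is central because $[a,h,h']=[h,a,h']$. By (T4), $[1_A,h,h']=(h,h')$ and
$[1_B,y,z]=[y,1_B,z]=(y,z)$ for $y,z\in B$. This proves (A1) and (A2). Equation
\eqref{reverse} for $n=2$ gives (A5). For $n=3$ it gives
$((h_1h_2)^*,h_3^*)=(h_2^*h_1^*,h_3^*)$, so $*$ is an antiautomorphism. Each
remaining axiom comes from one surface.

(A4) Take an oriented annulus with a field $y$ on one boundary contour and $z$
on the other. Cutting along the middle circle gives $(y,e_i)(e^i,z)$. Cutting
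along a segment between the two contours gives $[z,f_j,y,f^j]=(f_jyf^j,z)$, by
lemma \ref{segment}(1).

(A6) Take a Klein bottle with one field. As a cylinder with its ends glued, it
can be cut to a sphere along one two-sided contour. Orient this sphere, and let
the field read $a$. By lemma \ref{contour}(3), the orientation agrees with that
of $N$ at exactly one new point, so the value is $[a,e_i,e^{i*}]$. The Klein
bottle is also a union of two M\"obius bands, and cutting along their middle
circles gives $[a,U,U]$.

(A7) Take a M\"obius band with one boundary field $y$. Cutting along the middle
circle gives $(U,y)$. Cutting across the band gives
$[y,f_j,f^{j*}]=(f_jf^{j*},y)$, by lemma \ref{segment}(3) with $Y_2$ empty.

(A8) Take $\mathbb RP^2$ with special points $p=(1:0:0)$ and $q=(0:0:1)$. Choose
a line avoiding them, and let the fields read $a$ and $a'$ in an orientation of
its complement. Cutting along the line gives $[a,a',U]$. The map
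$\mathrm{diag}(1,1,-1)$ fixes $p$ and $q$. It reverses the local orientation at
$p$ and preserves that at $q$. Hence $[a,a',U]=[a^*,a',U]$ for all $a'$. Since
$U^*=U$, we get $aU=a^*U=(aU)^*$.
\end{proof}

\begin{lemma}\label{unique}
Every isomorphism $\mathcal H(\mathcal T)\to\mathcal H(\mathcal T')$ is an
isomorphism of theories $\mathcal T\to\mathcal T'$.
\end{lemma}

\begin{proof}
Cut a labelled surface $\Omega$ along a contour close and parallel to each
boundary contour. This leaves discs and closed surfaces. While some closed
component is not a sphere, cut it along a nonseparating contour. By lemma
\ref{contour} its genus decreases, so the process ends with spheres and discs.
Add a field $1_A$ to each sphere and a boundary field $1_B$ to each disc.

By (T2) and (T4)--(T6), $\Phi(\Omega)$ is a sum of products of brackets. Their
arguments come from the original fields, the dual bases, the units and $U$,
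possibly after applying $*$. By lemma \ref{fusion}, each bracket
$[h_1,\dots,h_n]$ equals $(h_1\cdots h_n,1_A)$. Using the same cuts for both
theories, we obtain expressions that correspond under the isomorphism.
\end{proof}

\subsection{From structure algebra to Klein topological field theory}

Fix a structure algebra $\mathcal H$. We begin with closed surfaces. The {\it
weight} of a closed connected surface $S$ of genus $g$ is $w(S)=K^g$ if $S$ is
orientable and $w(S)=U^{2g}$ otherwise. Give $K$ degree $1$ and $U$ degree
$\frac12$. The identity $UK=U^3$ has the following consequence.
\begin{itemize}
\item[(W)] A monomial in $K$ and $U$ of degree $g(S)$ equals $w(S)$, provided
that it contains $U$ if and only if $S$ is nonorientable.
\end{itemize}

For a labelled closed connected surface $S$ put
\begin{equation}\label{Z}
Z(S)=\ell\bigl(w(S)\,a_1\cdots a_m\bigr).
\end{equation}
Here $a_1,\dots,a_m$ are the fields, read in one orientation of $S$ if $S$ is
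orientable, and in arbitrary local orientations otherwise. The choices do not
matter. In the first case this is because $K^*=K$ and $\ell(a^*)=\ell(a)$. In
the second it is because $w(S)$ contains $U$ and $Ua^*=Ua$. Extend $Z$
multiplicatively to disconnected closed surfaces.

The next lemma allows a cut to pass through a special point.

\begin{lemma}\label{closed}
Let $\gamma$ be a contour in a labelled closed surface $S$, passing through at
most one special point. Let $a$ be the field at that point, or $1_A$ if there is
no such point. Remove this field, and give $S'=S/\gamma$ the new field $aU$ if
$\gamma$ is one-sided and the new fields $ae_i\otimes e^i$ if it is two-sided.
In the latter case $a$ and the new fields are read in the orientation of $N$.
Then $Z(S')=Z(S)$.
\end{lemma}

\begin{proof}
We may assume that $S$ is connected. If $\gamma$ is two-sided, orient each
orientable component of $S'$ to agree with $N$ at its new point, or at the first
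new point if it has two. On nonorientable components, read the new fields in the
orientation of $N$. If $\gamma$ is one-sided, no convention is needed, since
$aU=a^*U=(aU)^*$.

Let $c$ be the product of the old fields other than $a$, as they are read in
$Z(S')$. If $S$ is orientable, these readings and that of $a$ all come from the
orientation of $S$ extending that of $N$. So in every case
$Z(S)=\ell(w(S)ac)$. We compute $Z(S')$ in the three cases of lemma
\ref{contour}.

(1) If $\gamma$ is one-sided, then $Z(S')=\ell(w(S')U\,ac)$.

(2) If $S'=S_1\sqcup S_2$, write $c=c_1c_2$ accordingly. By \eqref{dual},
$$Z(S')=\ell\bigl(w(S_1)c_1ae_i\bigr)\,\ell\bigl(e^iw(S_2)c_2\bigr)
=\ell\bigl(w(S_1)w(S_2)\,ac\bigr).$$

(3) Let $\gamma$ be two-sided and $S'$ connected. If $S'$ is orientable and $S$
is not, the new fields read $ae_i\otimes e^{i*}$, and
$Z(S')=\ell(w(S')U^2ac)$ by (A6). Otherwise they read $ae_i\otimes e^i$, and
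$Z(S')=\ell(w(S')K\,ac)$.

By lemma \ref{contour} and (W), the factor in front of $ac$ is $w(S)$ in each
case.
\end{proof}

Now let $\Omega$ be any labelled surface. From here on a word also denotes the
product of its letters in $B$, the empty product being $1_B$. Label $\cl\Omega$
as follows. Interior fields are kept. If a directed boundary contour $\omega$
has word $Y$, then the field at $\cl\omega$ reads $\tau(Y)$ in the corresponding
local orientation. By lemma \ref{basic}(2), this field depends neither on the
starting point of the word nor on the direction of $\omega$. Put
\begin{equation}\label{Phi}
\Phi(\Omega)=Z(\cl\Omega).
\end{equation}

\begin{theorem}\label{theory}
Formula \eqref{Phi} defines a Klein topological field theory
$\mathcal T(\mathcal H)$, and $\mathcal H(\mathcal T(\mathcal H))=\mathcal H$.
\end{theorem}

\begin{proof}
Multilinearity and axioms (T1), (T2) and (T6) hold by construction. By \eqref{Z}
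and \eqref{tau}, the values of spheres and discs are
$$[h_1,\dots,h_n]=\ell(h_1\cdots h_n),$$
and a projective plane with one field $a$ has value $\ell(Ua)$. Hence (T3)
holds. Moreover, the form and the product \eqref{product}, and the elements
$1_A$, $1_B$, $U$ determined by $\Phi$, are those of $\mathcal H$. Axiom (T4)
holds because inserting a unit does not change a product.

It remains to check (T5). If $\gamma$ is a contour, then
$\cl{\Omega/\gamma}=\cl\Omega/\gamma$, and lemma \ref{closed} applies with
$a=1_A$. If $\gamma$ is a segment, each case of lemma \ref{segment} is handled
by the identity with the same number in lemma \ref{three}.

(1) The ends of the arc $\cl\gamma$ carry the fields $\tau(Y_1)$ and
$\tau(Y_2)$. The cut contracts this arc to a point with the field
$$\tau(Y_1f_jY_2f^j)=\tau(Y_1)\tau(Y_2).$$
All three fields are read in one orientation of a disc around $\cl\gamma$.
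Contracting the arc leaves this disc a disc and changes nothing outside it. So
\eqref{Z} is unchanged.

(2) The two-sided contour $\cl\gamma$ passes through the field
$a=\tau(Y_1Y_2)$. The new fields of $\cl{\Omega/\gamma}=\cl\Omega/\cl\gamma$ are
$$\tau(Y_1f_j)\otimes\tau(f^jY_2)=ae_i\otimes e^i.$$
All of these are read in one orientation of an annulus around $\cl\gamma$, so
lemma \ref{closed} applies.

(3) The one-sided contour $\cl\gamma$ passes through the field
$a=\tau(Y_1Y_2)$. The new field of $\cl{\Omega/\gamma}=\cl\Omega/\cl\gamma$ is
$$\tau(Y_1f_jY_2^*f^{j*})=aU,$$
and lemma \ref{closed} applies again.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[Alexeevski--Natanzon]\label{main}
The correspondences $\mathcal T\rightsquigarrow\mathcal H(\mathcal T)$ and
$\mathcal H\rightsquigarrow\mathcal T(\mathcal H)$ are mutually inverse
bijections between the isomorphism classes of Klein topological field theories
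and those of structure algebras. For words $Y_k=y^k_1\cdots y^k_{m_k}$, the
correlators of $\mathcal T(\mathcal H)$ are
\begin{align*}
\langle x_1,\dots,x_m,(Y_1),\dots,(Y_s)\rangle_{g,1}
&=\bigl(x_1\cdots x_m\,Y_1V(Y_2)\cdots V(Y_s),\,K^g\bigr),\\
\langle x_1,\dots,x_m,(Y_1),\dots,(Y_s)\rangle_{g,0}
&=\bigl(x_1\cdots x_m\,Y_1V(Y_2)\cdots V(Y_s),\,U^{2g}\bigr).
\end{align*}
\end{theorem}

\begin{proof}
The correspondences are defined by theorems \ref{algebra} and \ref{theory}, and
both constructions respect isomorphisms. Theorem \ref{theory} gives
$\mathcal H(\mathcal T(\mathcal H))=\mathcal H$. In particular, $\mathcal T$ and
$\mathcal T(\mathcal H(\mathcal T))$ have the same structure algebra, so they
coincide by lemma \ref{unique}.

By \eqref{Phi}, a correlator equals
$\ell(w\,x_1\cdots x_m\tau(Y_1)\cdots\tau(Y_s))$, where $w$ is $K^g$ or
$U^{2g}$. For $s=0$ this is the stated formula. For $s\ge1$, replace $\tau(Y_1)$
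by $Y_1$ using \eqref{tau}. The product then contains a factor from $B$, so each
remaining $\tau(Y_k)$ may be replaced by $\tau(Y_k)1_B=V(Y_k)$.
\end{proof}

\begin{remark}
These are the same correspondences as in \cite[subsections 4.3 and 4.4]{AN}. The
structure constants of the algebra $\mathcal H(\mathcal C(\mathcal T))$ defined
there are the brackets with at most three arguments and the one-point correlator
of $\mathbb RP^2$. So that algebra is $\mathcal H(\mathcal T)$. The theory
attached there to $\mathcal H$ has prescribed values on a finite list of small
surfaces and is extended by (T2), (T5) and (T6). The prescribed values are
instances of \eqref{Phi}. By theorem \ref{theory}, every choice of cuts in that
construction therefore gives \eqref{Phi}.
\end{remark}

\subsection{Open-closed topological field theory}

An {\it open-closed topological field theory} is defined as in subsection 4.1,
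but using only oriented surfaces and orientation preserving isomorphisms. All
local orientations, and that of $N$, are induced from the surface, and $*$, $U$
and (T2) are omitted. A {\it Lazaroiu--Moore algebra} \cite{AN} is an
associative algebra $H=A\oplus B$ with a symmetric invariant form satisfying
(A1)--(A4).

\begin{theorem}
Formulas \eqref{product} and \eqref{Phi} give mutually inverse bijections
between the isomorphism classes of open-closed topological field theories and
those of Lazaroiu--Moore algebras. The correlators are given by the first
formula of theorem \ref{main}.
\end{theorem}

\begin{proof}
Repeat subsections 4.2--4.4, reading every field in the given orientation. The
derivations of associativity, invariance and (A1)--(A4) use only oriented
surfaces, and lemma \ref{unique} then needs neither $*$ nor $U$. In the converse
direction there are no one-sided contours, and every weight is a power of $K$.
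The only identities needed are $\tau(ay)=a\tau(y)$, $\tau(yz)=\tau(zy)$,
$V(y)=\tau(y)1_B$, and parts (1) and (2) of lemma \ref{three}. Their proofs use
only (A1)--(A4).
\end{proof}

\end{document}
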